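\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\nC}{\mathbb C}\newcommand{\nZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf A LOCAL COMPUTATION OF THE OPERATIONS ON\\[2pt]
$SL_2$-TYPES OF CLASSICAL GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
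\vspace{.6cm}
\noindent\textbf{Abstract.}\quad Hendrickson determined the $SL_2$-types obtained by restricting, inducing and tensoring unramified Arthur type representations of symplectic and even orthogonal groups. We give a short proof which uses no automorphic forms. A polynomial identity puts certain segments into every Satake parameter in the spectrum, and a spectral radius estimate determines what remains. We also correct the statement in two orthogonal subcases, where a second type occurs.

\tableofcontents

\section{Introduction}
\subsection{Background}
Fix a non-archimedean local field $F$ of characteristic zero, with ring of integers $\cO$, uniformizer $\varpi$ and residue field of order $q$. For a split reductive group $G$ over $F$, the representations expected to occur in square-integrable automorphic forms fall into Arthur's packets \cite{Arthur}. These are indexed by homomorphisms
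$$\psi:W_F\times SL_2(\nC)\times SL_2(\nC)\to\check G$$
which are bounded on the Weil group $W_F$. The restriction of $\psi$ to the last factor is called the $SL_2$-type of the members of the packet.

A theorem of Burger, Li and Sarnak \cite{BLS,BS}, extended by Clozel and Ullmo \cite{CU}, says that the automorphic spectrum is stable under restriction, induction and tensor product. Combining it with Arthur's conjectures, Clozel \cite{Clozel} predicted that these operations descend to $SL_2$-types. That is, when one of them is applied to unramified representations of Arthur type, all the unramified representations weakly contained in the result should be of Arthur type and share one $SL_2$-type, depending only on the types one started with. When this holds we call it the \emph{type} of the result.

For the groups considered here a type is a partition. We number parts in decreasing order. Given a sequence of integers $(\lambda_i)$, let $\la\lambda_i\ra$ be the partition obtained by keeping the entries greater than $1$ and filling up with $1$'s to the size required by the group. Inside the brackets, $2^r$ stands for $r$ parts equal to $2$.

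Venkatesh \cite{Venkatesh} settled the case of $GL_n$; see also Lapid and Rogawski \cite{LR}. For instance, restriction to $GL_m$ takes $\la\lambda_i\ra$ to $\la\lambda_i-n+m\ra$, and the tensor product of $\la\lambda_i\ra$ and $\la\tau_j\ra$ is $\la\lambda_i+\tau_j-n\ra$. Hendrickson \cite{H} found the formulas for symplectic and even orthogonal groups, and it is his theorem that we prove again.

\subsection{The classical group case}
Write $G_{2n}$ for $Sp_{2n}$ or the split group $O_{2n}$, with $\epsilon=-1$ in the first case and $\epsilon=1$ in the second. For $G=GL_n$, $Sp_{2n}$, $O_{2n}$, put $K=G(\cO)$ and $N=n$, $2n+1$, $2n$ respectively. The irreducible smooth representations with a $K$-fixed vector are called unramified, and we denote them by $\pi_t$. The Satake parameter $t$ is a multiset of $N$ nonzero complex numbers. For $G_{2n}$ it is stable under inversion and has product $1$.

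We write unions of multisets additively and put $e^\pm=e+e^{-1}$. A \emph{segment} is a multiset
$$x[m]=\{xq^{(m-1)/2},xq^{(m-3)/2},\dots,xq^{-(m-1)/2}\},\qquad x\in\nC^\times,$$
understood to be empty if $m\le0$. An \emph{Arthur multiset} is a sum $\sum z_i[\lambda_i]$ with all $|z_i|=1$. For $G_{2n}$ we also require that it be a sum of terms $z[m]^\pm$ and of terms $z[m]$ with $z=\pm1$ and $m$ odd. The segments are uniquely determined, as one sees by removing the longest first.

A unitary $\pi_t$ is of \emph{Arthur type}, with type $\la\lambda_i\ra$, if $t$ is an Arthur multiset $\sum z_i[\lambda_i]$. These are the unramified members of Arthur's packets, with their $SL_2$-types \cite[Proposition 6.4]{Moeglin}. This fact serves only to match our terminology with that of \cite{H}.

\begin{theorem}[Main results]\label{main}
All given representations are assumed to be unramified of Arthur type, and $GL_n\subset G_{2n}$ is a Siegel Levi subgroup.
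\begin{enumerate}[(1)]
\item The type of $\Ind_{GL_n}^{G_{2n}}\sigma$ is $\la1,\dots,1\ra$.

\emph{Exception:} for $O_{2n}$ and $\sigma$ a character, it is $\la2^{2\lfloor n/2\rfloor}\ra$.
\item The type of $\Ind_{G_{2n}}^{GL_{2n}}\rho$ is $\la1,\dots,1\ra$.

\emph{Exception:} for the trivial representation of $Sp_{2n}$, it is $\la2^n\ra$.
\item If $a\le b$ and $\rho_b$ has type $\lambda$, then $\Ind_{G_{2a}\times G_{2b}}^{G_{2a+2b}}\rho_a\boxtimes\rho_b$ has type $\la\lambda_i-2a\ra$.

\emph{Exception:} for two trivial representations of symplectic groups, the type is $\la2b-2a+1,2^{2a}\ra$.
\item If $\rho$ is a representation of $G_{2n}$ of type $\lambda$, then $\rho|_{GL_n}$ has type $\la\lambda_i-n+\epsilon\ra$.

\emph{Exception:} $G_{2n}=O_{2n}$ and $\lambda$ has two parts. If they are odd, the type is $\la\lambda_1-n+1,2^{(\lambda_2-1)/2}\ra$. If they are even, so that $\lambda=\la n,n\ra$, exactly two types occur, namely $\la2^{n/2}\ra$ and $\la2^{n/2-1},1,1\ra$.
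\item If $\sigma$ is a representation of $GL_{2n}$ of type $\lambda$, then $\sigma|_{G_{2n}}$ has type $\la2\lambda_1-2n-\epsilon\ra$.

\emph{Exception:} if $G_{2n}=Sp_{2n}$ and $\lambda$ has two parts, the type is $\la\lambda_1-\lambda_2+1,2^{2\lfloor\lambda_2/2\rfloor}\ra$.
\item If $\rho$ is a representation of $G_{2n}$ of type $\lambda$ and $m<n$, then $\rho|_{G_{2m}}$ has type $\la\lambda_i-2n+2m\ra$.
\item If $\rho_1,\rho_2$ are representations of $G_{2n}$ of types $\lambda,\tau$, ordered so that $\lambda_1\ge\tau_1$, then $\rho_1\otimes\rho_2$ has type $\la\lambda_i+\tau_j-2n+\epsilon\ra$.

\emph{Exception:} $G_{2n}=O_{2n}$ and both $\lambda$ and $\tau$ have two parts. If $\lambda_1$ is odd, the type is
$$\la\lambda_1+\tau_1-2n+1,\ \lambda_1+\tau_2-2n+1,\ 2^{\lambda_2-1}\ra.$$
If $\lambda_1$ is even, so that $\lambda=\tau=\la n,n\ra$, exactly two types occur, namely $\la2^n\ra$ and $\la2^{n-2},1,1,1,1\ra$.
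\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2.1]{H} with one necessary change. In the even subcases of (4) and (7), only the first of the two types is listed there. The second arises because $O_{2n}$ has two families of maximal isotropic subspaces, and it is already visible for $n=2$. A representation of $O_4$ of type $\la2,2\ra$ pulls back to $SL_2\times SL_2$ as $(\mathbf1\boxtimes\pi)\oplus(\pi\boxtimes\mathbf1)$ with $\pi$ tempered, and the derived group of $GL_2$ is one of the two factors.
\end{remark}

The proof in \cite{H} exhibits one constituent of the right type for one representation of each type \cite[Proposition 1.3.1]{H}. It does so by a simultaneous induction on the seven cases, using Howe's theory of rank, Li's integrals for theta lifts, bounds toward the Ramanujan conjecture and degenerations of subgroups. The Burger--Sarnak theorem and Arthur's classification then extend the answer to the whole unramified spectrum. We use none of these tools, and treat all unramified constituents at once. Theorem \ref{main} contains the proposition just cited, so it can replace it in any global application.

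\subsection{Setting up the proof}
The \emph{weights} of a partition $\mu$ are the integers $\mu_i-1,\mu_i-3,\dots,1-\mu_i$, for all $i$. Let $\Phi_\mu(k)$ be the largest sum of at most $k$ weights. Equivalently,
\begin{equation}\label{Phi}
\Phi_\mu(k)=\max\Big\{\sum_i k_i(\mu_i-k_i):\ k_i\in\nZ_{\ge0},\ \sum_i k_i\le k\Big\}.
\end{equation}
A parameter $t$ is \emph{dominated} by $\mu$ if, for every $k$, the product of any $k$ members of $t$ has absolute value between $q^{-\Phi_\mu(k)/2}$ and $q^{\Phi_\mu(k)/2}$.

A \emph{doublet} is a multiset $x[2]$ if the group is general linear, and $x[2]^\pm$ if it is $G_{2n}$. Here $x\in\nC^\times$ is arbitrary. We write $t\equiv e$ if $t-e$ is an integer linear combination of doublets. Everything will be deduced from the following criterion.

\begin{proposition}\label{criterion}
Let $t$ be a parameter which is dominated by $\mu$ and contains an Arthur multiset $e=\sum z_i[m_i]$. Assume that either
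\begin{enumerate}[(a)]
\item $\mu$ consists of the $m_i$ and some $1$'s, or
\item $\mu$ consists of the $m_i$ and some $2$'s, and $t\equiv e$.
\end{enumerate}
Then $t$ is an Arthur multiset of type $\mu$.
\end{proposition}

Chapter 2 proves the criterion and gives one tool for each of its main hypotheses. Proposition \ref{shorten} produces $e$, and proposition \ref{decay} reduces domination to an inequality between partitions. Chapter 3 applies these to restriction and tensor product outside the exceptional cases. Chapter 4 reduces those exceptional cases to induction problems. Chapter 5, which depends only on chapter 2, treats induction.

Several ideas are borrowed. The use of open orbits and of the Fourier transform on a unipotent radical comes from \cite{Venkatesh}. The orbits in sections \ref{secshorten}, \ref{exc5} and \ref{exc4}, apart from the second family just mentioned, appear in \cite{H}, as does the use of Weil representations for unpaired odd parts. Lemma \ref{weil} is a weak form of the unramified theta correspondence of Rallis \cite{Rallis} and Kudla \cite{Kudla}. The spectral radius argument is that of Cowling, Haagerup and Howe \cite{CHH}; for directional versions over the reals see \cite{Cowling,LWW}. For a trivial inducing representation and $\mu=\la1,\dots,1\ra$, inequality (\ref{ind}) is the temperedness criterion of Benoist and Kobayashi \cite{BK}. Section \ref{secsym} is an instance of the standard orbit method for distinguished representations \cite{Offen}, and Sakellaridis \cite{Sak} has general results of this kind. The main simplification is to continue Hecke algebra identities polynomially through non-unitary parameters. This takes the place of both the analysis of unipotent representations and the global argument.

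\medskip\noindent\textbf{Notation.} For $G_{2n}$ put $M=2n-\epsilon$, so that the trivial representation has type $\la M\ra$. Let $\chi_x$ be the unramified character of $F^\times$ with $\chi_x(\varpi)=x$; we use the same symbol for $\chi_x\circ\det$. Put $x_+=\max(x,0)$. Induction of a unitary representation means unitary induction. Induction of a smooth representation from a reductive subgroup means compact induction.

\section{Preliminary results}
\subsection{Unramified representations of Arthur type}
We record two consequences of the definition, for a type $\lambda$ of $G_{2n}$. First, even parts come in pairs, so the number of parts is odd for $Sp_{2n}$ and even for $O_{2n}$. Second, a part $\lambda_1>n$ cannot be repeated, so it is odd and its segment is $z[\lambda_1]$ with $z=\pm1$. Note also that for $GL_n$ and $Sp_{2n}$ the type has one part exactly when the representation is a character.

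\begin{proof}[Proof of proposition \ref{criterion}]
Put $h(\zeta)=2\log_q|\zeta|$, and let $c=0$ in case (a) and $c=1$ in case (b). If $k$ members of $t$ have $h(\zeta)>c$, domination gives
$$\sum_{\zeta\in t}(h(\zeta)-c)_+\le\Phi_\mu(k)-ck\le\sum_{h\text{ weight of }\mu}(h-c)_+=\sum_{\zeta\in e}(h(\zeta)-c)_+.$$
Thus $h\le c$ on $t-e$. In the same way $h\ge-c$ there. This proves case (a).

In case (b), write $t-e=\sum n_jD_j$ with distinct doublets $D_j$ and integers $n_j\ne0$. An element of $\bigcup D_j$ of largest or smallest absolute value lies in only one $D_j$, and so occurs in $t-e$. Hence $|h|\le1$ on every $D_j$, which means that $D_j$ has $|x|=1$. Distinct doublets of this kind are disjoint, so all $n_j$ are positive.
\end{proof}

Now let $G$ be any product of general linear groups and groups $G_{2n}$, and give $K$ volume $1$. Let $\nZ^r$ be the cocharacter lattice of the diagonal torus and $\cW$ its Weyl group in $G$. For both kinds of $G_{2n}$, this is the group of all signed permutations. The parameters form the affine variety $(\nC^\times)^r/\cW$. The Satake transform $f\mapsto\hat f$ identifies $\cH=C_c(K\backslash G/K)$ with its ring of regular functions, and $f$ acts on $\pi_t^K$ by $\hat f(t)$. Each value $\varphi_t(g)$ of the spherical function is regular in $t$ \cite{Cartier,Macdonald}.

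For $O_{2n}=SO_{2n}K$, these facts and those quoted in section \ref{secdecay} follow from the connected case. Indeed $\cH$ consists of the invariants of the outer automorphism in the Hecke algebra of $SO_{2n}$, and $\varphi_t$ is the mean of two spherical functions of $SO_{2n}$. A Borel subgroup of $O_{2n}$ will mean one of $SO_{2n}$.

For a unitary representation $\Pi$, let $\Spec\Pi$ be the set of $t$ such that $\pi_t$ is unitary and weakly contained in $\Pi$. This is the Gelfand spectrum of the $C^*$-algebra generated by $\cH$ on $\Pi^K$. It is nonempty if $\Pi^K\ne0$, as is the case throughout theorem \ref{main}. We use three standard facts.
\begin{enumerate}
\item[(S1)] For $f\in\cH$ we have $\|\Pi(f)\|=\sup_{t\in\Spec\Pi}|\hat f(t)|$.
\item[(S2)] Let $\Pi^\infty\subset\Pi$ be a dense smooth subrepresentation of countable dimension. A Zariski closed set containing the parameters of all unramified irreducible quotients of $\Pi^\infty$ contains $\Spec\Pi$. (In a direct integral decomposition of $\Pi$ into irreducibles, $\Pi^\infty$ maps onto the smooth vectors of almost every fibre. Now use (S1).)
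\item[(S3)] If $\Pi$ is parabolically induced from a unitary representation $\pi'$ of a Levi subgroup $L$, then $\Spec\Pi$ is the image of $\Spec\pi'$. (We have $\Pi^K\cong\pi'^{K\cap L}$, and $\cH$ acts through its inclusion in the Hecke algebra of $L$.)
\end{enumerate}

Let $Q(Y)\in\cH[Y]$ be the polynomial with Satake transform $\prod_{\zeta\in t}(Y-\zeta)$. We say that a smooth or unitary representation \emph{carries} a multiset $e$ if it is killed by the coefficients of the remainder of $Q(Y)$ on division by $\prod_{\zeta\in e}(Y-\zeta)$. By (S1), a unitary $\Pi$ carries $e$ exactly when every $t\in\Spec\Pi$ contains $e$. The property passes to subquotients, direct sums and unitary completions. A representation carrying two disjoint multisets carries their sum.

\subsection{Parabolic subgroups and the Weil representation}
Let $G=G_{2n}$ be the isometry group of $V$. For an isotropic subspace $W$, let $P_W$ be its stabilizer, $R_W$ the unipotent radical, and $S_W=GL(W)R_W$ the subgroup acting trivially on $W^\perp/W$. We regard $\chi_x$ as the character $g\mapsto\chi_x(\det g|_W)$ of $P_W$. If $W'\subset W$, then $S_{W'}\subset S_W$, and the two meanings of $\chi_x$ agree on $S_{W'}$. For $G=GL(V)$ we use the same notation, with $W$ arbitrary and $V/W$ in place of $W^\perp/W$.

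\begin{lemma}\label{stab}
Let $J$ be a closed subgroup with $S_W\subset J\subset P_W$, and let $\pi'$ be a unitary representation of $J$ on which $S_W$ acts by $\chi_x$. Then $\Ind_J^G\pi'$ carries $x[\dim W]$.
\end{lemma}
\begin{proof}
Since $S_W$ is normal in $P_W$, it acts by $\chi_x$ on $\Ind_J^{P_W}\pi'$. The character $\chi_x$ of $GL(W)$ has parameter $x[\dim W]$. Apply (S3).
\end{proof}

For even $d\ge0$ and $z=\pm1$, define a smooth unitarizable representation $\omega_{d,z}$ of $G_{2n}$ as follows. For $Sp_{2n}$, it is the Weil representation attached to an additive character of conductor $\cO$ and a quadratic space $V'$ of dimension $d$. We take $V'$ split if $z=1$. If $z=-1$ we require $d\ge2$, and take the sum of a split space and the norm form of the unramified quadratic extension $E/F$. For $O_{2n}$, it is the Weil representation attached to the symplectic space $V'$ of dimension $d$, twisted by the composite of $\chi_z$ with the spinor norm.

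We need the following standard properties \cite{Kudla,MVW}. A superscript $0$ indicates the corresponding representation for $W^\perp/W$.
\begin{enumerate}
\item[(W1)] We have $\omega_{d,z}\otimes\omega_{d',z'}\cong\omega_{d+d',zz'}$, and $\omega_{2k,1}$ is the natural action on $C_c^\infty(V^k)$. The restriction of $\omega_{d,z}$ to $G_{2m}$ is a multiple of the representation $\omega_{d,z}$ of that group.
\item[(W2)] (Mixed model.) The representation $\omega_{d,z}$ is realized on functions $\phi:\Hom(W,V')\to\omega^0_{d,z}$, with $g\in P_W$ acting by
$$(g\phi)(\xi)=\chi_z(g)\,\big|\det g|_W\big|^{d/2}A(g,\xi)\,\phi(\xi g).$$
The operators $A(g,\xi)$ are unitary, and $A(g,\xi)=1$ for $g\in S_{\ker\xi}$. (They are trivial on $GL(W)$, and on $R_W$ they depend only on the action of $g$ on $(\ker\xi)^\perp/\ker\xi$.)
\item[(W3)] (Kudla's filtration for a line $W$; \cite[Theorem 2.8]{Kudla}, see also \cite[\S5]{AG}.) The normalized Jacquet module of $\omega_{d,z}$ along $P_W$ maps onto $\chi_z|\cdot|^{(d-M+1)/2}\boxtimes\omega^0_{d,z}$. As a representation of $G_{2n-2}$, the kernel is a multiple of $\omega^0_{d-2,z}$. The kernel is zero if $V'$ has no nonzero isotropic vector.
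\end{enumerate}

\begin{lemma}\label{weil}
\begin{enumerate}[(a)]
\item The representation $\omega_{d,z}$ carries $z[M-d]$.
\item If a parameter $t$ of $G_{2n}$ contains $z[m]$, with $z=\pm1$ and $m\ge1$ odd, then $\pi_t$ is a subquotient of $\omega_{M-m,z}$.
\item If a parameter $t$ of $GL(V)$ contains a segment of length $m$, then $\pi_t|_{G_{2n}}$ is a subquotient of $\omega_{4n-2m,1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be the standard Borel subgroup. Call a nonzero linear form a \emph{$t$-form} if it transforms under $B$ by $\delta_B^{1/2}\chi$, where $\chi$ is an unramified character with parameter $t$. By Frobenius reciprocity, this is the same as a nonzero map to a principal series with parameter $t$.

(a) By (S2), it suffices to show that $t\supset z[M-d]$ whenever $\omega_{d,z}$ has a $t$-form. We use induction on $n$, the case $n=0$ being trivial. The form factors through the Jacquet module in (W3). If it is nonzero on the kernel, induction gives $t\supset z[(M-2)-(d-2)]$. Otherwise it factors through the quotient. Then the first coordinate of $t$ and its inverse are the ends of $z[M-d]$, and induction supplies the interior $z[M-d-2]$.

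(b) Write $M-m=2k+d_0$, where $d_0=2$ if $G=Sp_{2n}$ and $z=-1$, and $d_0=0$ otherwise. Unless $G=Sp_{2n}$ and $z=1$, the multiplicity of $z$ in $t$ is even, so that $t\supset z[m]+z[1]$. In all cases, therefore, $0\le k\le n$, and $t$ is represented by a point of $(\nC^\times)^n$ whose last $n-k$ coordinates are $zq^{(m-1)/2},zq^{(m-3)/2},\dots$.

Let $\mathcal X\subset V^k$ be the locally closed orbit consisting of the bases of isotropic $k$-planes, and let $v\in\mathcal X$ consist of the first $k$ standard basis vectors. The set $Bv$ is closed in $\mathcal X$, and is a copy of the upper triangular subgroup of $GL_k$. Integration over it against any unramified character is a $B$-eigenform on $C_c^\infty(\mathcal X)$, and is nonzero on the characteristic function of $Kv$.

The representation $\omega_{d_0,z}$ also has a $B$-eigenform which is nonzero on a $K$-fixed vector, with character $\chi_z|\cdot|^{d_0/2}$ in every coordinate. This is clear if $d_0=0$. If $d_0=2$, use evaluation at $0$ in the model $C_c^\infty(E^n)$.

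For a suitable choice of the first character, the product of these two forms is a $t$-form on $C_c^\infty(\mathcal X)\otimes\omega_{d_0,z}$ which is nonzero on a $K$-fixed vector. So $\pi_t$ is a subquotient of this representation, and hence of $C_c^\infty(V^k)\otimes\omega_{d_0,z}=\omega_{M-m,z}$.

(c) Apply the same integral to the $GL(V)$-orbit of linearly independent $k$-tuples, with $k=2n-m$. It shows that an unramified twist of $\pi_t$ is a subquotient of $C_c^\infty(V^k)$. Unramified characters of $GL(V)$ are trivial on $G_{2n}$.
\end{proof}

\subsection{Shortening of segments}\label{secshorten}
Let $\Omega$ denote restriction to a reductive subgroup, induction to a larger reductive group, or tensor product with some $\omega_{d,z}$. Each is an exact functor on smooth representations. In the next lemma, $\cH$ and the parameters in $Z$ belong to the group acting on $\Omega\pi_t$.

\begin{lemma}\label{continuation}
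Let $x$ range over a complex torus $\mathcal A$, and let the parameter $t(x)$ depend regularly on $x$.
\begin{enumerate}[(a)]
\item Let $e(x)$ be a multiset whose members are regular functions of $x$. If $\Omega\pi_{t(x)}$ carries $e(x)$ for a Zariski dense set of $x$, then it does so for all $x$.
\item Let $Z$ be a Zariski closed subset of $\mathcal A\times\{\text{parameters}\}$, with fibres $Z_x$. Suppose that, for a Zariski dense set of $x$, the representation $\pi_{t(x)}$ is unitary and $\Spec\Omega\pi_{t(x)}\subset Z_x$. Then this inclusion holds whenever $\pi_{t(x)}$ is unitary.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix coefficients of $\pi_t$ are spanned by the two-sided translates of $\varphi_t$. So, in the three cases, $f\in\cH$ kills $\Omega\pi_t$ exactly when all the integrals
\begin{equation}\label{kill}
\int_Hf(h)\varphi_t(ghg')\,dh,\qquad\int_Hf(ghg')\varphi_t(h)\,dh,\qquad\int_Gf(h)c(h)\varphi_t(ghg')\,dh
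\end{equation}
of the respective kind vanish. Here $H\subset G$ are the two groups, $g,g'\in G$, and $c$ is a matrix coefficient of $\omega_{d,z}$. For the second case, note that $f$ acts on $\Ind_H^G\pi$ by the operator-valued kernel $\int_Hf(g^{-1}hg')\pi(h)\,dh$.

Each integral is a finite linear combination of values of $\varphi_t$. Hence, for $f_x\in\nC[\mathcal A]\otimes\cH$, the set of $x$ such that $f_x$ kills $\Omega\pi_{t(x)}$ is Zariski closed. For (a), apply this to the coefficients of the remainder of $Q(Y)$. For (b), apply it to the functions vanishing on $Z$, and use (S1).
\end{proof}

\begin{proposition}\label{shorten}
Let $d$ be even, and let $\Omega$ be restriction from $G_{2n}$ to $G_{2n-d}$, induction from $G_{2n}$ to $G_{2n+d}$, or tensor product with $\omega_{d,z}$. In the first two cases put $z=1$. If the parameter $t$ is an Arthur multiset $\sum z_i[\lambda_i]$, then $\Omega\pi_t$ carries the Arthur multiset $\sum zz_i[\lambda_i-d]$.
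\end{proposition}
\begin{proof}
The first two steps concern a single segment of length $m>d$ in an arbitrary parameter $t$.

\textbf{Step 1:} \emph{If $t=x[m]^\pm+t_0$, then $\Omega\pi_t$ carries $zx[m-d]$.}
By lemma \ref{continuation}(a), we may assume that $x$ and the members of $t_0$ have absolute value $1$. Then $\pi_t$ is contained in the unitary representation $I=\Ind_{P_W}^{G_{2n}}\chi_x\boxtimes\pi_{t_0}$, where $\dim W=m$. We apply lemma \ref{stab} to $\Omega I$, with a subspace $W'\subset W$ of codimension $d$.

\emph{Restriction.} The subgroup $H$ is the pointwise stabilizer of a split nondegenerate $d$-dimensional space $U$. The isotropic $m$-planes whose orthogonal projection to $U$ is surjective form a Zariski dense open set. By Witt's theorem this set is one $H$-orbit. Take $W$ in it and put $W'=W\cap U^\perp$. Then $I|_H$ is induced from $H\cap P_W$. This group stabilizes $W'$, and contains the subgroup $S_{W'}$ of $H$. The latter lies in $S_W$, so it acts by $\chi_x$.

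\emph{Tensor product.} We have $\omega_{d,z}\otimes I=\Ind_{P_W}^{G_{2n}}\big(\omega_{d,z}\otimes(\chi_x\boxtimes\pi_{t_0})\big)$. In (W2), the surjections $\xi:W\to V'$ form one $GL(W)$-orbit of full measure. So our representation is induced from the stabilizer in $P_W$ of one such $\xi$. With $W'=\ker\xi$, this stabilizer lies between $S_{W'}$ and $P_{W'}$, and $S_{W'}$ acts by $\chi_{zx}$.

\emph{Induction.} Let the larger group act on $V\oplus U$, and let $\tilde R_W$ be the unipotent radical of the stabilizer of $W$ in it. Inducing first from $P_W$ to $P_W\tilde R_W$ has the effect of tensoring $\chi_x\boxtimes\pi_{t_0}$ with $L^2(\tilde R_W/R_W)=L^2(\Hom(U,W))$. After a Fourier transform this factor becomes $L^2(\Hom(W,U))$. The action has the shape (W2), where now $A(g,\xi)$ is an additive character evaluated at $\tr(\xi\circ(g-1)|_U)$. This is $1$ for $g\in S_{\ker\xi}$, and we conclude as for the tensor product.

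\textbf{Step 2:} \emph{If $t\supset x[m]$ with $x=\pm1$ and $m$ odd, then $\Omega\pi_t$ carries $zx[m-d]$.}
By lemma \ref{weil}(b), we may replace $\pi_t$ by $\omega_{M-m,x}$. For restriction and tensor product, (W1) and lemma \ref{weil}(a) now give the result.

For induction, (W1) shows that $\Omega\omega_{M-m,x}$ is a summand of the representation $\omega_{M-m,x}\otimes C_c^\infty(G_{2n+d}/G_{2n})$ of $G_{2n+d}$. By Witt's theorem, $G_{2n+d}/G_{2n}$ is the closed set of $d$-tuples in $V\oplus U$ with the same Gram matrix as a basis of $U$. So this representation is a quotient of $\omega_{M-m+2d,x}$. The latter carries $x[(M+d)-(M-m+2d)]=x[m-d]$.

\textbf{Step 3:} \emph{Multiplicities.}
For $x=\pm1$ and odd $m,m'$ we have
\begin{equation}\label{pairing}
x[m]+x[m']=\big(xq^{(m-m')/4}\big)\big[\tfrac{m+m'}2\big]^\pm.
\end{equation}
When $m,m'>d$, this identity is compatible with shortening all segments by $d$. We may therefore write
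$$\sum_{\lambda_i>d}z_i[\lambda_i]=\sum_jx_j[m_j]^\pm+e_0,\qquad m_j>d,$$
where $e_0$ consists of at most one odd segment centred at $1$ and at most one centred at $-1$. Let the $x_j$ vary over $\nC^\times$, keeping the rest of $t$ fixed. By steps 1 and 2, $\Omega\pi_t$ carries $z$ times each shortened segment. For generic $x_j$ these segments are disjoint, so it carries their sum. By lemma \ref{continuation}(a), this holds for all $x_j$, and in particular for the original ones.
\end{proof}

\subsection{Decay of matrix coefficients}\label{secdecay}
For a type $\lambda$ of $G$, let $h_\lambda\in\nZ^r$ be the vector $2\log_q|t|$, where $t$ has type $\lambda$. On cocharacters define the seminorm
$$|X|_\lambda=\max_{w\in\cW}\la h_\lambda,wX\ra.$$
Write $|X|_G$ when $\lambda$ is the type of the trivial representation; then $h_\lambda$ is the sum of the positive roots. For $G_{2n}$ and $X\in\{0,\pm1\}^n$ with $k$ nonzero entries,
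$$|X|_\lambda=\Phi_\lambda(k),\qquad|X|_G=k(M-k).$$
For $GL_n$, let $\Phi^\circ_\lambda(j)=\Phi_\lambda(\min(j,n-j))$ be the sum of the $j$ largest weights. If $X\in\{0,\pm1\}^n$ has $a$ entries $1$ and $b$ entries $-1$, then
$$|X|_\lambda=\Phi^\circ_\lambda(a)+\Phi^\circ_\lambda(b),\qquad|X|_G=a(n-a)+b(n-b).$$
For products of groups the seminorms add.

Put $T_X=q^{-|X|_G/2}\mathbf1_{K\varpi^XK}$, and let $\lesssim$ denote inequality up to a factor polynomial in $\|X\|$. We recall three classical facts \cite{Macdonald,Cartier}.
\begin{enumerate}
\item[(M1)] The volume of $K\varpi^XK$ lies between two positive multiples of $q^{|X|_G}$. If the exponents of the monomials in $\hat f$ lie in a convex $\cW$-stable set, then $f$ is a combination of the $T_X$ with $X$ in that set.
\item[(M2)] For $f\in\cH$, the norm $\|f\|_{L^2}$ is at most the maximum of $|\hat f|$ on the compact torus.
\item[(M3)] If $t$ has type $\lambda$, then $|\varphi_t(\varpi^X)|\lesssim q^{(|X|_\lambda-|X|_G)/2}$.
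\end{enumerate}
Translation by fixed elements moves the Cartan coordinate $X$ by a bounded amount. Hence every smooth matrix coefficient of $\pi_t$ satisfies the bound (M3) on $K\varpi^XK$.

\begin{proposition}\label{decay}
Let $H\subset G$ be one of the pairs in theorem \ref{main}, the tensor product being viewed as restriction to the diagonal. Let $\pi$ be unramified of Arthur type $\lambda$. Every member of $\Spec\Pi$ is dominated by $\mu$, provided that for all cocharacters $X$ of $H$ with entries in $\{0,\pm1\}$,
\begin{align}
|X|_\lambda-|X|_G+|X|_H&\le|X|_\mu&&\text{if }\Pi=\pi|_H,\label{res}\\
|X|_\lambda+|X|_H-|X|_G&\le|X|_\mu&&\text{if }\Pi=\Ind_H^G\pi.\label{ind}
\end{align}
\end{proposition}
The two conditions are formally identical. They differ in which of the two groups $\lambda$ and $\mu$ belong to.
\begin{proof}
All the seminorms are linear on each chamber of the group of signed permutations. These chambers are spanned by vectors with entries in $\{0,\pm1\}$, so the inequalities hold for all $X$. We first show that, for $v$ in a total set of spherical vectors of $\Pi$,
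\begin{equation}\label{Tbound}
|\la\Pi(T_Y)v,v\ra|\lesssim q^{|Y|_\mu/2}.
\end{equation}

For restriction, take $v$ smooth for $G$. By (M1) for $H$ and (M3) for $G$, the left side is $\lesssim q^{(|Y|_H+|Y|_\lambda-|Y|_G)/2}$, as required.

For induction, take $v$ supported on one double coset $HgK$, with $v(g)=u$. The vector $u$ is smooth, and the left side is a constant times
$$\Big|\int_HT_Y(g^{-1}hg)\la\pi(h)u,u\ra\,dh\Big|.$$
The only Cartan double cosets of $H$ which contribute have coordinate $X$ within a bounded distance of $\cW Y$. Their number is bounded, and each contributes $\lesssim q^{-|X|_G/2}q^{|X|_H}q^{(|X|_\lambda-|X|_H)/2}\le q^{|X|_\mu/2}$. This proves (\ref{Tbound}).

Now fix a cocharacter $X$ of the group acting on $\Pi$. Let $f$ be the self-adjoint Hecke operator with $\hat f(t)=\sum_{w\in\cW}(t^{wX}+t^{-wX})$, and put $C=2|\cW|$. By (M1), $f^{2j}$ is a combination of the $T_Y$ with $Y$ in the convex hull of $\pm2j\cW X$. The number of these is polynomial in $j$, and they satisfy $|Y|_\mu\le2j|X|_\mu$. Distinct $T_Y$ are orthogonal, with norms bounded below, so (M2) shows that the coefficients are $O(C^{2j})$. By (\ref{Tbound}),
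$$\limsup_{j\to\infty}\la\Pi(f)^{2j}v,v\ra^{1/2j}\le Cq^{|X|_\mu/2}.$$
Since the vectors $v$ are total, the spectral theorem gives $\|\Pi(f)\|\le Cq^{|X|_\mu/2}$.

Replacing $X$ by $jX$, we find for $t\in\Spec\Pi$ that the $j$th power sum of the numbers $t^{\pm wX}$ has absolute value at most $Cq^{j|X|_\mu/2}$, for every $j$. Hence each of these numbers has absolute value at most $q^{|X|_\mu/2}$. Finally, a product of $k$ members of $t$ is of the form $t^X$ with $|X|_\mu\le\Phi_\mu(k)$.
\end{proof}

The following estimates will be used to check these inequalities.

\begin{lemma}\label{comb}
Let $\lambda$ be a partition of $N$ with $\ell$ parts, and put $\beta_c(\lambda)=\sum_i(\lambda_i-c)_+$.
\begin{enumerate}[(a)]
\item For $c\ge1$ we have $\beta_c(\lambda)\le\max(0,\ \lambda_1-c,\ N-2c-\ell+2)$. For even $d\ge0$,
$$\Phi_\lambda(k)-\Phi_{\la\lambda_i-d\ra}(k)\le\sum_{0<c<d,\ c\text{ odd}}\min(2k,\beta_c(\lambda)).$$
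\item If $\ell\ge r$ and $2k\le N-r+2$, then $\Phi_\lambda(k)\le k(N-r+1-k)$.
\item Suppose that $p\ge p'\ge0$, $p\ge\lambda_1$, $p+p'\ge N-\ell+2$ and $k\le\lceil p/2\rceil+\lceil p'/2\rceil$. Then
$$\Phi_\lambda(k)\le k(p-k)+y(2k-p+p'-2y),\qquad y=\Big\lfloor\frac{(2k-p+p'+1)_+}4\Big\rfloor\le\frac k2.$$
If $p-p'=2u$ is even, then $y=\lfloor(k-u)_+/2\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The three terms in the first bound correspond to zero, one, or at least two parts exceeding $c$. For the second bound, let $\nu_c=\sum_i\lfloor(\lambda_i-c)_+/2\rfloor$ be the number of weights exceeding $c$. Then $\Phi_\lambda(k)=\sum_{c\ge0}\min(k,\nu_c)$, and $\Phi_{\la\lambda_i-d\ra}(k)$ is the same sum over $c\ge d$. Group the remaining terms in pairs, using $\nu_{c-1}+\nu_c=\beta_c(\lambda)$.

(c) In (\ref{Phi}) the $k_i$ may be taken decreasing. The partial sums of $\lambda$ are at most those of $(p,p',1,1,\dots)$, so summation by parts gives $\Phi_\lambda\le\Phi_{(p,p')}$. Since $(p,p')$ has at least $k$ nonnegative weights, its maximum is attained with $k_1+k_2=k$. The displayed expression is the value at $(k_1,k_2)=(k-y,y)$, and the stated $y$ maximizes it.

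(b) Compare in the same way with $(N-r+1,1,1,\dots)$.
\end{proof}

\section{Restriction and tensor product part 1: the general cases}
In each section, $\mu$ denotes the type asserted by theorem \ref{main}. We find a multiset $e$ carried by the representation and verify (\ref{res}). Propositions \ref{decay} and \ref{criterion}(a) then finish the proof.

\subsection{Restriction from $G_{2n}$ to $G_{2m}$}
\begin{lemma}
Part (6) of theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Let $d=2n-2m$. Proposition \ref{shorten} provides $e$. Inequality (\ref{res}) reads $\Phi_\lambda(k)-dk\le\Phi_\mu(k)$, which follows from lemma \ref{comb}(a).
\end{proof}

\subsection{Restriction from $G_{2n}$ to $GL_n$}
Here the argument also gives what we shall need in the exceptional case.

\begin{lemma}\label{siegel}
In part (4) of theorem \ref{main}, exclude only the type $\la n,n\ra$ of $O_{2n}$. Then every member of $\Spec\rho|_{GL_n}$ is dominated by $\mu$. If $\lambda_1>n$, with segment $z[\lambda_1]$, then $\rho|_{GL_n}$ carries $z[\lambda_1-n+\epsilon]$. Consequently part (4) holds outside its exception.
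\end{lemma}
\begin{proof}
\textbf{The segment:} If $\lambda_1>n$, then $\rho$ is a subquotient of $\omega_{d,z}$ with $d=M-\lambda_1\le n$. By (W2) for a maximal isotropic $W$, the restriction of $\omega_{d,z}$ to $GL(W)$ completes to $\chi_z\otimes L^2(\Hom(W,V'))$. This is induced from the stabilizer of a surjection. Lemma \ref{stab}, applied to the kernel, shows that it carries $z[n-d]$. Parts $\lambda_i\le n$ have $\lambda_i-n+\epsilon\le1$. So outside the exception we may take $e=z[n-d]$ if $\lambda_1>n$, and $e$ empty otherwise.

\textbf{The inequality:} Let $X$ have $a$ entries $1$ and $b$ entries $-1$, and put $k=a+b$. Then (\ref{res}) reads
\begin{equation}\label{ineq4}
\Phi_\lambda(k)-k(n-\epsilon)+2ab\le\Phi^\circ_\mu(a)+\Phi^\circ_\mu(b).
\end{equation}
We apply lemma \ref{comb}(c) with positive odd $p,p'$ chosen as follows, and put $m=p-n+\epsilon$.
\begin{itemize}
\item Outside the exception, an orthogonal $\lambda$ has at least four parts. Let $p$ be the least odd integer which is at least $\max(\lambda_1,n-\epsilon)$. Put $p'=2n-2\epsilon-p$ and $\gamma=0$. An even $\lambda_1$ is repeated, and so is at most $n-\epsilon$. Hence $p=\lambda_1$ or $m\le1$, and in both cases $\mu=\la m\ra$. Since $p-p'=2m$, we have $2y\le n-m$.
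\item In the exception, put $(p,p')=(\lambda_1,\lambda_2)$ and $\gamma=1$. Then $\mu=\la m,2^{(p'-1)/2}\ra$, and $2y\le p'$ gives $y\le(p'-1)/2$.
\end{itemize}
In both cases $p+p'=2n-2\epsilon+2\gamma$. The lemma therefore bounds the left side of (\ref{ineq4}) by $g(a)+g(b)$, where
$$g(j)=\gamma y+(j-y)(m-j+y).$$
List the weights of $\mu$ as follows: first $y$ weights equal to $\gamma$, then $m-1,m-3,\dots,1-m$, and then the rest. The $j$th partial sum equals $g(j)$ for $y\le j\le y+m$. Outside this range the listed weights lie in $[-1,1]$, whereas the increments of $g$ are at least $1$ before the range and at most $-1$ after it. Thus $g(j)\le\Phi^\circ_\mu(j)$ for $0\le j\le n$, which proves (\ref{ineq4}).
\end{proof}

\subsection{Restriction from $GL_{2n}$ to $G_{2n}$}
\begin{lemma}
Part (5) of theorem \ref{main} holds outside its exception.
\end{lemma}
\begin{proof}
The assertion is clear for characters. In the symplectic case we may therefore assume that $\lambda$ has at least three parts. By lemma \ref{weil}(c) and (a), the restriction carries $e=1[2\lambda_1-2n-\epsilon]$.

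Apply lemma \ref{comb}(c) with $p=\max(\lambda_1,n+\frac{1+\epsilon}2)$ and $p'=2n+\epsilon-p$, so that $\mu=\la p-p'\ra$. The left side of (\ref{res}) is
$$2\Phi_\lambda(k)-k(2n+\epsilon-k)\le(k-2y)\big(p-p'-(k-2y)\big),$$
and this is at most $\Phi_\mu(k)$ by (\ref{Phi}).
\end{proof}

\subsection{Tensor product}\label{sectensor}
\begin{lemma}
Part (7) of theorem \ref{main} holds outside its exception.
\end{lemma}
\begin{proof}
Put $d=M-\lambda_1$ if $\lambda_1>n$, and $d=2\lfloor n/2\rfloor$ otherwise. Then $d$ is even, $d\le n$, and $\mu=\la\tau_j-d\ra$. In the first case this is because $\lambda_i+\tau_j\le N\le M+1$ for $i\ge2$. In the second case both partitions are $\la1,\dots,1\ra$.

\textbf{The segments:} If $\lambda_1>n$, then $\rho_1$ is a subquotient of some $\omega_{d,z}$ by lemma \ref{weil}(b). Proposition \ref{shorten}, applied to $\rho_2$, then provides $e$. This does not use the exclusion of the exception. If $\lambda_1\le n$, take $e$ empty.

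\textbf{The inequality:} We must show that $\Phi_\lambda(k)+\Phi_\tau(k)-\Phi_\mu(k)\le k(M-k)$ for $k\le n$. We claim that, for positive odd $c$,
\begin{equation}\label{betas}
\beta_c(\lambda)\le(M-d-c)_+\quad(c>d),\qquad\beta_c(\lambda)+\beta_c(\tau)\le2M-4c\quad(c<d).
\end{equation}
If $c>d$, only a part $\lambda_1=M-d>n$ can exceed $c$, and the first bound follows.

Let $c<d$ and $\kappa\in\{\lambda,\tau\}$. Then $\kappa$ has at least two parts and $c\le n-1$. Moreover $\kappa_1+c\le M-1$, unless $\kappa$ is the orthogonal type $\la n,n\ra$, for which $\kappa_1+c\le N$. Lemma \ref{comb}(a) now gives $\beta_c(\kappa)\le N-2c$, and gives $\beta_c(\kappa)\le N-2c-2$ if $\kappa$ is a type of $O_{2n}$ with at least four parts. For $Sp_{2n}$ we have $N=M$. For $O_{2n}$ we have $N=M+1$, and one of $\lambda,\tau$ has at least four parts. This proves (\ref{betas}).

Apply lemma \ref{comb}(a) to $\tau$ with our $d$, and to $\lambda$ with an even number exceeding $\lambda_1$. By (\ref{betas}), summing over positive odd $c$,
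$$\Phi_\lambda(k)+\Phi_\tau(k)-\Phi_\mu(k)\le\sum_{c<d}\min(4k,2M-4c)+\sum_{c>d}\min(2k,(M-d-c)_+).$$
Since $M-2c\pm1$ are consecutive even numbers,
$$\min(4k,2M-4c)=\min(2k,M-2c+1)+\min(2k,M-2c-1).$$
The bound is therefore the sum of $\min(2k,j)$ over all even $j$ with $0\le j<M$. This sum is $k(M-k)$.
\end{proof}

\section{Restriction and tensor product part 2: the exceptional cases}
All the representations in this chapter are constituents of degenerate principal series. We use parts (1)--(3) of theorem \ref{main}, which are proved independently in chapter 5.

\subsection{Restriction from $GL_{2n}$ to $Sp_{2n}$}\label{exc5}
\begin{lemma}
The exception in part (5) of theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Up to an unramified twist, $\sigma$ is contained in $\Ind_{P_W}^{GL(V)}\chi_x$, with $\dim W=\lambda_2$ and $|x|=1$. The subspaces $W$ on which the symplectic form has maximal rank form one $Sp(V)$-orbit of full measure.

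If $\lambda_2$ is even, the restriction of the induced representation is therefore $L^2(Sp_{2n}/Sp_{\lambda_2}\times Sp_{\lambda_1})$. If $\lambda_2$ is odd, the radical of $W$ is a line $L$, and the stabilizer of $W$ is the inverse image in $P_L$ of $Sp(W/L)\times Sp(W^\perp/L)$. The restriction is then
$$\Ind_{P_L}^{Sp_{2n}}\chi_x\boxtimes L^2(Sp_{2n-2}/Sp_{\lambda_2-1}\times Sp_{\lambda_1-1}).$$
In both cases part (3) and (S3) give the stated type. When $\lambda_2=1$, the last factor is just the trivial representation.
\end{proof}

\subsection{Restriction from $O_{2n}$ to $GL_n$}\label{exc4}
Let $\rho_x$ be the unramified representation of $O_{2n}$ with parameter $x[n]^\pm$. Every representation of type $\la n+u,n-u\ra$ is of this form. If $u=0$, then $|x|=1$. If $u>0$, the parts are odd, and their segments have the same centre $z=\pm1$ because the parameter has product $1$. By (\ref{pairing}) we may then take $x=zq^{u/2}$.

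For $|x|=1$, the representation $\rho_x$ is contained in $I(x)=\Ind_{P_W}^{O_{2n}}\chi_x$, where $W$ is maximal isotropic.

Observe also that a segment $\Delta$ with ends $\zeta,\zeta'$ satisfies
\begin{equation}\label{ends}
\Delta\equiv\{\zeta\}\equiv\{\zeta'\}\quad\text{(odd length)},\qquad\Delta\equiv0\equiv\{\zeta,\zeta'\}\quad\text{(even length)}
\end{equation}
modulo segments of length two. Applying $\pm$ gives the corresponding congruences for $G_{2n}$.

\begin{lemma}\label{lemexc4}
The exception in part (4) of theorem \ref{main} holds.
\end{lemma}
\begin{proof}
\textbf{Unitary $x$:} Let $GL_n=GL(V_+)$ stabilize the isotropic splitting $V=V_+\oplus V_-$. A maximal isotropic $W$ is determined by its projection $W_+$ to $V_+$ together with an alternating form on $W_+$. The radical of this form is $W_0=W\cap V_+$. The $GL_n$-orbits are thus indexed by $i=\dim W_0$ and $j=n-\dim W_+$, subject to $n-i-j$ being even and nonnegative. The codimension of the orbit is $\binom i2+\binom j2$, so exactly two orbits are open, namely those with $i,j\le1$.

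The stabilizer of $W$ consists of the elements preserving the flag $W_0\subset W_+$ and the symplectic form on $W_+/W_0$. Their determinant on $W$ is the quotient of their determinants on $W_0$ and on $V_+/W_+$. So $I(x)|_{GL_n}$ is the sum of the two representations parabolically induced from
$$\chi_x\boxtimes L^2(GL_{n-i-j}/Sp_{n-i-j})\boxtimes\chi_x^{-1}\quad\text{on}\quad GL_i\times GL_{n-i-j}\times GL_j.$$
By part (2) and (S3), each $t$ in the spectrum has the form
\begin{equation}\label{form4}
t=e_x+\text{a sum of doublets},\qquad e_x=\begin{cases}\{x\}\text{ or }\{x^{-1}\}&n\text{ odd},\\ \emptyset\text{ or }\{x,x^{-1}\}&n\text{ even},\end{cases}
\end{equation}
and the doublets have centres of absolute value $1$. The two alternatives correspond to the two summands. Both occur in the spectrum of $\rho_x|_{GL_n}$, because the $K$-fixed vector has a nonzero component in each summand. This proves the lemma for $u=0$.

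\textbf{The case $u>0$:} Allow arbitrary doublets in (\ref{form4}). The pairs $(x,t)$ satisfying it then form a Zariski closed set, being the image of a closed subset of $\nC^\times\times(\nC^\times)^n$ under a finite map. By lemma \ref{continuation}(b), (\ref{form4}) holds on $\Spec\rho_x|_{GL_n}$ for $x=zq^{u/2}$ as well.

By lemma \ref{siegel}, each $t$ in this spectrum is dominated by $\mu$ and contains $e=z[u+1]$. The ends of $e$ are $x$ and $x^{-1}$, and its length has the parity of $n$. So $t\equiv e_x\equiv e$ by (\ref{ends}), and proposition \ref{criterion}(b) applies.
\end{proof}

\subsection{Tensor product for $O_{2n}$}
\begin{lemma}
The exception in part (7) of theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Write $\rho_1=\rho_x$ and $\rho_2=\rho_{x'}$, with types $\la n+u,n-u\ra$ and $\la n+u',n-u'\ra$, where $u\ge u'\ge0$.

\textbf{Unitary $x,x'$:} There are two open orbits on pairs $(W,W')$ of maximal isotropic subspaces, according as $W\cap W'$ is zero or a line $L$. The stabilizers are $GL(W)$ and the inverse image of $GL(W/L)$ in $P_L$. Hence
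$$I(x)\otimes I(x')\cong\Ind_{GL_n}^{O_{2n}}\chi_{x/x'}\ \oplus\ \Ind_{P_L}^{O_{2n}}\Big(\chi_{xx'}\boxtimes\Ind_{GL_{n-1}}^{O_{2n-2}}\chi_{x/x'}\Big).$$
By lemma \ref{lem1} and (S3), each $t$ in the spectrum has the form
\begin{equation}\label{form7}
t=e_{x,x'}^\pm+\text{a sum of doublets},\qquad e_{x,x'}=\begin{cases}\{x'/x\}\text{ or }\{xx'\}&n\text{ odd},\\ \emptyset\text{ or }\{x'/x,xx'\}&n\text{ even},\end{cases}
\end{equation}
and the doublets have centres of absolute value $1$. As in lemma \ref{lemexc4}, both alternatives occur for $\rho_x\otimes\rho_{x'}$. This settles the case $u=0$.

\textbf{The case $u>0$:} Again by lemma \ref{continuation}(b), condition (\ref{form7}) with arbitrary doublets holds on $\Spec(\rho_1\otimes\rho_2)$. As shown in section \ref{sectensor}, where now $d=n-u-1$ and $x=zq^{u/2}$, the tensor product carries $e=(zx'[u+1])^\pm$. This is an Arthur multiset with lengths $u+u'+1$ and $u-u'+1$. The segment $zx'[u+1]$ has ends $xx'$ and $x'/x$, and its length has the parity of $n$. So $t\equiv e$ by (\ref{ends}).

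It remains to verify (\ref{res}) for $\mu=\la u+u'+1,u-u'+1,2^{n-u-1}\ra$. Put $y=\lfloor(k-u)_+/2\rfloor$ and $y'=\lfloor(k-u')_+/2\rfloor$. The integers $k_1=k-y-y'$ and $k_2=y'-y$ are nonnegative. By lemma \ref{comb}(c),
\begin{align*}
\Phi_\lambda(k)+\Phi_\tau(k)-k(M-k)&\le k(u+u'+1-k)+2y(k-u-y)+2y'(k-u'-y')\\
&=k_1(u+u'+1-k_1)+k_2(u-u'+1-k_2)+2y.
\end{align*}
We have $k_1+k_2+2y=k$, and $2y\le n-u-1$ because $n-u$ is odd. So the last line is at most $\Phi_\mu(k)$ by (\ref{Phi}). Propositions \ref{decay} and \ref{criterion}(b) complete the proof.
\end{proof}

\section{The induction problems}
The exceptions in parts (1)--(3) concern characters of symmetric subgroups. We first obtain the congruences they require, and then verify (\ref{ind}) in each case.

\subsection{Three symmetric spaces}\label{secsym}
\begin{lemma}\label{sym}
Let $t\in\Spec\Pi$.
\begin{enumerate}[(a)]
\item If $\Pi=L^2(GL_{2n}/Sp_{2n})$, then $t\equiv0$.
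\item If $\Pi=L^2(Sp_{2n}/Sp_{2a}\times Sp_{2b})$ with $a+b=n$ and $a\le b$, then $t\equiv1[2b-2a+1]$.
\item If $\Pi=\Ind_{GL_n}^{O_{2n}}\chi_x$ with $|x|=1$, then $t\equiv0$ for even $n$ and $t\equiv\{x\}^\pm$ for odd $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case $\Pi=\Ind_H^G\eta$, where $H$ is the fixed group of an involution $\theta$ and $\eta$ is a character. The group $H$ has finitely many orbits on the Borel subgroups defined over $F$, and each such subgroup contains a $\theta$-stable split maximal torus \cite[Lemma 2.4 and \S6]{HW}.

Suppose first that $\pi_t$ is a quotient of the compactly induced representation. Then its contragredient has a nonzero $(H,\eta^{-1})$-equivariant linear form. So does a principal series with parameter $t^{-1}$, of which the contragredient is a quotient. Filter this principal series by $H$-orbits and apply Frobenius reciprocity. We obtain a Borel subgroup $B$, with a $\theta$-stable torus $T$ and an unramified character $\chi$ of parameter $t$, such that
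$$\chi=\eta\,\delta_B^{1/2}\delta_{B\cap H}^{-1}\quad\text{on }T^\theta.$$

On $T^\theta$, a pair of distinct positive roots $\alpha,\theta\alpha$ contributes $|\alpha|$ to both $\delta_B^{1/2}$ and $\delta_{B\cap H}$. The positive roots with $\theta\alpha<0$ contribute to neither, since their sum is negated by $\theta$. For a fixed root $\alpha$, let $s(\alpha)=\pm1$ be the eigenvalue of $\theta$ on its root space. Such a root contributes $|\alpha|^{1/2}$ to $\delta_B^{1/2}$, and contributes $|\alpha|$ to $\delta_{B\cap H}$ exactly when $s(\alpha)=1$. Thus, for every $\theta$-fixed cocharacter $X$,
\begin{equation}\label{orbit}
t^X=\eta(\varpi^X)\prod_{\alpha>0,\ \theta\alpha=\alpha}q^{s(\alpha)\la\alpha,X\ra/2}.
\end{equation}
Each of the finitely many orbits imposes a Zariski closed condition. By (S2), every $t\in\Spec\Pi$ therefore satisfies (\ref{orbit}) for some $B$ and $T$. Let $v_i$ be the weight vectors of $T$ in $V$, with weights $\varepsilon_i$ and corresponding members $t_i$ of $t$.

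\textbf{Case (a):} The symplectic form pairs each $v_i$ with a single $v_{i^*}$, and $i^*\ne i$. The fixed roots are the $\varepsilon_i-\varepsilon_{i^*}$. Taking their coroots for $X$ gives $t_i/t_{i^*}=q^{\pm1}$. So $t$ is a sum of doublets.

\textbf{Cases (b) and (c):} Here $\theta$ is conjugation by an involution $J$ of $V$ with $(Jv,Jv')=-\epsilon(v,v')$. In particular $(Jv,v)=0$. Index the weights by $\pm1,\dots,\pm n$, with $\varepsilon_{-i}=-\varepsilon_i$. Then $J$ permutes the weight lines by an involution $i\mapsto i^*$, which commutes with negation and has $i^*\ne-i$. A root $\varepsilon_i+\varepsilon_j$ is fixed exactly when $j=i^*$ or both indices are fixed.

If $i^*\ne i$, take the cocharacter which scales $v_i,v_{i^*}$ equally and $v_{-i},v_{-i^*}$ inversely. The character $\eta$ is trivial on it, so (\ref{orbit}) gives $t_it_{i^*}=q^{\pm1}$. These four indices thus contribute a doublet.

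Renumber the fixed indices as $\pm1,\dots,\pm r$, so that $r\equiv n\pmod2$. Do this in such a way that the positive roots among them are $\varepsilon_i\pm\varepsilon_j$ for $i<j$, together with $2\varepsilon_i$ in case (b). Write $Jv_i=s_iv_i$. Then $s_{-i}=-\epsilon s_i$, so
$$s(\varepsilon_i-\varepsilon_j)=s_is_j,\qquad s(\varepsilon_i+\varepsilon_j)=-\epsilon s_is_j,\qquad s(2\varepsilon_i)=1.$$
In case (c), $\eta$ is $\chi_x$ of the determinant on the $+1$ eigenspace of $J$. Taking the coordinate cocharacters in (\ref{orbit}), we get
$$t_i^{s_i}=q^{s_i+\dots+s_r}\quad\text{in case (b)},\qquad t_i^{s_i}=xq^{-(s_1+\dots+s_{i-1})}\quad\text{in case (c)}.$$
In both cases consecutive terms have ratio $q^{\pm1}$, so any two consecutive indices contribute a doublet.

In case (c), pair the indices starting from $r$. This leaves nothing for even $n$, and leaves $\{x\}^\pm$ for odd $n$. In case (b), pair them starting from $1$, and recall the extra member $1$ of $t$. This leaves $1[1]$ for even $n$ and $1[3]$ for odd $n$. Since $1[m+4]\equiv1[m]$ and $b-a\equiv n\pmod2$, the result follows.
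\end{proof}

\subsection{Induction from $G_{2a}\times G_{2b}$ to $G_{2a+2b}$}
\begin{lemma}
Part (3) of theorem \ref{main} holds.
\end{lemma}
\begin{proof}
\textbf{The segments:} By the kernel formula following (\ref{kill}) and Fubini's theorem, a Hecke operator which kills $\Ind_{G_{2b}}^{G_{2a+2b}}\rho_b$ also kills the representation induced from $\rho_a\boxtimes\rho_b$. By proposition \ref{shorten}, the latter therefore carries $e=\sum z_i[\lambda_i-2a]$. In the exception, $t\equiv e$ by lemma \ref{sym}(b).

\textbf{The inequality:} Let $\kappa$ be the type of $\rho_a$, and let $X$ have $i\le a$ and $j\le b$ nonzero entries in the two factors. Then (\ref{ind}) reads
\begin{equation}\label{ineq3}
\Phi_\kappa(i)+\Phi_\lambda(j)-2bi-2aj+2ij\le\Phi_\mu(i+j).
\end{equation}
Put $A=2a+1$ if $\rho_a$ is the trivial representation of a symplectic group, and $A=2a-1$ otherwise. Define $B=2b\pm1$ from $\rho_b$ in the same way. Lemma \ref{comb} gives $\Phi_\kappa(i)\le i(A-i)$, and $\beta_c(\lambda)\le B-c$ for $1\le c<2a$.

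Outside the exception, apply lemma \ref{comb}(a) with $d=2a$. Bound the terms for the $i$ largest odd $c<2a$ by $B-c$, and the others by $2j$. This gives
$$\Phi_\lambda(j)-\Phi_\mu(j)\le2j(a-i)+i(B-2a+i).$$
The left side of (\ref{ineq3}) is thus at most $\Phi_\mu(j)+i(A+B-2a-2b)$. Since $A+B\le2a+2b$, this is at most $\Phi_\mu(i+j)$.

In the exception, the left side of (\ref{ineq3}) equals
$$2i+(j-i)\big(2b-2a+1-(j-i)\big).$$
If $j\ge i$, this is at most $\Phi_\mu(i+j)$ by (\ref{Phi}), since $\mu$ has $2a\ge2i$ parts equal to $2$. If $j<i$, it is at most $i+j$, and $i+j\le\Phi_\mu(i+j)$ because $i+j\le2a$. Propositions \ref{decay} and \ref{criterion} now apply.
\end{proof}

\subsection{Induction from $G_{2n}$ to $GL_{2n}$}
\begin{lemma}
Part (2) of theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Take $e$ empty, and let $\lambda$ be the type of $\rho$. The left side of (\ref{ind}) is $\Phi_\lambda(k)-k(2n+\epsilon-k)$. Outside the exception, lemma \ref{comb}(b) gives $\Phi_\lambda(k)\le k(2n-1-k)$, so the left side is at most $0$. In the exception it equals $2k=|X|_\mu$, and $t\equiv0$ by lemma \ref{sym}(a). Apply propositions \ref{decay} and \ref{criterion}.
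\end{proof}

\subsection{Induction from $GL_n$ to $G_{2n}$}
\begin{lemma}\label{lem1}
Part (1) of theorem \ref{main} holds. In its exception, with $\sigma=\chi_x$ and $n$ odd, the two segments of length one are $\{x\}$ and $\{x^{-1}\}$.
\end{lemma}
\begin{proof}
Let $X$ have $a$ entries $1$ and $b$ entries $-1$. By symmetry assume $a\ge b$, and put $k=a+b$. If $\sigma$ is a character, the left side of (\ref{ind}) is
$$2a(n-a)+2b(n-b)-k(M-k)=\epsilon k-(a-b)^2.$$
This is at most $0$ for $Sp_{2n}$. For $O_{2n}$ it is at most $\min(k,2\lfloor n/2\rfloor)=\Phi_\mu(k)$, because $a\ne b$ when $k$ is odd.

If $\sigma$ is not a character, its type $\lambda$ has $\Phi^\circ_\lambda(j)\le j(n-j)-\min(j,n-j)$ by lemma \ref{comb}(b). The left side of (\ref{ind}) is then smaller by at least $2b$, and so is at most $(a-b)-(a-b)^2\le0$.

Outside the exception, propositions \ref{decay} and \ref{criterion}(a) apply with $e$ empty. In the exception, take $e$ empty for even $n$ and $e=\{x\}^\pm$ for odd $n$. The proof of lemma \ref{sym}(c) writes $t$ as $e$ plus a sum of doublets, so proposition \ref{criterion}(b) applies.
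\end{proof}

All parts of theorem \ref{main} are now established.

\end{document}
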